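\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\mce}{\mathrm{mce}}
\newcommand{\wmce}{\mathrm{wmce}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Measured coarse geometry without doubling]
{Measured coarse geometry without the doubling condition}
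\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the weighted $\ell^\infty$ homology of Okuda and Shioya from large-scale doubling spaces to all metric measure spaces, and remove the doubling hypothesis from their invariance theorem and their characterization of weighted non-amenability. We determine the zeroth homology of every space: its dimension is $0$, $1$ or $2^{\aleph_0}$, according to the total measure and an isoperimetric inequality. We also prove a boundary criterion with the exact constant, an isoperimetric characterization of vanishing in every degree, and a measured version of Whyte's rigidity theorem.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The uniformly finite homology of Block--Weinberger \cite{BW} is a basic invariant in coarse geometry, and its zeroth group detects amenability; see \cite{NY,R} for background. Okuda--Shioya \cite{OS1} recently carried this theory over to \emph{mm-spaces}, that is, to complete separable metric spaces $X$ with a Borel measure $\mu_X$ that has full support and is finite on bounded sets.

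They compare spaces by means of couplings. A Borel measure $\sigma$ on $X\times Y$ with bi-bornologous support is a \emph{measured coarse correspondence} if its marginals are $\mu_X$ and $\mu_Y$. We call it a \emph{weakly measured coarse correspondence} if its marginals are comparable to $\mu_X$ and $\mu_Y$ within constant factors. The existence of such a measure is written $X\simeq_\mce Y$ and $X\simeq_\wmce Y$, respectively. The space $X$ is \emph{weighted non-amenable} if, for some $r,C>0$, all bounded Borel sets $\Omega$ satisfy
\[
\mu_X(\Omega)\le C\mu_X(\partial_r\Omega).
\]
Here $\partial_r\Omega:=B_r(\Omega)\cap B_r(\Omega^c)$, and $B_r$ denotes the closed $r$-neighborhood.

The two main theorems of \cite{OS1} state that the weighted $\ell^\infty$ homology $H^{(\infty)}_n(X)$ defined there is invariant under $\simeq_\wmce$, and that $H^{(\infty)}_0(X)=0$ exactly when $X$ is weighted non-amenable. Both assume that $X$ is \emph{large-scale doubling}, which means that $\sup_x\mu_X(B_{2r}(x))/\mu_X(B_r(x))<\infty$ for all large $r$. The sequel \cite{OS2} characterizes the $0$-boundaries on discretizations of such spaces.

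The doubling condition is not needed to define $\simeq_\wmce$ or weighted amenability, and it already excludes the Gaussian measure on $\R$. It is, however, built into the definition of $H^{(\infty)}_n$. Chains in \cite{OS1} are measures on a discretization with bounded density relative to a geometric mean of weights, and in general these do not form a complex \cite[Remark 4.3]{OS2}.

In this paper, we remove the hypothesis by bounding the \emph{marginals} of a chain in place of its density. For a signed measure $\nu$ on $X^{n+1}$, let $\Delta_\nu$ be the supremum of $\max_{i,j}d_X(x_i,x_j)$ over its support, and put
\begin{equation}\label{eq:norm}
\|\nu\|:=\inf\Big\{\,C\ge0\ \Big|\ \sum_{i=0}^n(p_i)_\bullet|\nu|\le C\mu_X\,\Big\},
\end{equation}
where $(p_i)_\bullet$ is the push-forward by the $i$-th projection. The measures for which both quantities are finite form a chain complex $\cC_*(X)$. We denote its homology by $\cH_*(X)$ and equip it with the quotient seminorm. No discretization is involved, and four natural requirements force this definition (Proposition \ref{prop:unique}). Our first main theorem is the following.

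\begin{thm}\label{thm:inv}
Let $X$ and $Y$ be arbitrary mm-spaces and let $n\ge0$.
\begin{enumerate}
\item Every weakly measured coarse correspondence $\sigma$ between $X$ and $Y$ induces an isomorphism $\sigma_*:\cH_n(X)\to\cH_n(Y)$. If $\sigma$ is measured, then $\sigma_*$ is isometric.
\item If $X$ is large-scale doubling, then $\cH_n(X)\cong H^{(\infty)}_n(X)$.
\end{enumerate}
\end{thm}

We next compute the zeroth homology. We say that $X$ satisfies the \emph{large-scale Cheeger inequality} if there are $r,C>0$ such that
\begin{equation}\label{eq:Cheeger}
\min\{\mu_X(\Omega),\mu_X(\Omega^c)\}\le C\mu_X(\partial_r\Omega)
\end{equation}
for all bounded Borel sets $\Omega$. Weighted non-amenability is equivalent to this inequality together with $\mu_X(X)=\infty$.

\begin{thm}\label{thm:tri}
Every mm-space $X$ falls into exactly one of the following cases.
\begin{enumerate}
\item $X$ is weighted non-amenable, and $\cH_0(X)=0$.
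\item $X$ has finite measure and satisfies the large-scale Cheeger inequality, and the total mass is an isomorphism $\cH_0(X)\to\R$.
\item $X$ does not satisfy the large-scale Cheeger inequality, and $\dim\cH_0(X)=2^{\aleph_0}$.
\end{enumerate}
In particular, $\cH_0(X)=0$ if and only if $X$ is weighted non-amenable.
\end{thm}

Theorems \ref{thm:inv} and \ref{thm:tri} contain \cite[Theorems 1.1 and 1.2]{OS1}. Case (3) extends the theorem of Blank--Diana \cite{BD} that an infinite finitely generated amenable group has infinite-dimensional zeroth uniformly finite homology.

Theorem \ref{thm:tri} rests on the next result, which gives the exact least norm of a filling of a $0$-chain at each scale.

\begin{thm}\label{thm:bdy}
Let $X$ be an mm-space, $c\in\cC_0(X)$, $r>0$ and $C\ge0$. Below, $A$ and $\Omega$ range over all bounded Borel sets.
\begin{enumerate}
\item There is $\psi\in\cC_1(X)$ with $\partial\psi=c$, $\Delta_\psi\le r$ and $\|\psi\|\le C$ if and only if $\|c\|\le C$ and
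\begin{equation}\label{eq:cut}
|c(A)+c(B_r(A))|\le C\mu_X(B_r(A)\setminus A)\quad\text{for all }A.
\end{equation}
\item If $c=\partial\psi$ and $\Delta_\psi\le r$, then $|c(\Omega)|\le\frac12\|\psi\|\,\mu_X(\partial_r\Omega)$ for all $\Omega$.
\item If $|c(\Omega)|\le C\mu_X(\partial_r\Omega)$ for all $\Omega$, then $c=\partial\psi$ for some $\psi$ with $\Delta_\psi\le2r$ and $\|\psi\|\le2C+\|c\|$.
\end{enumerate}
\end{thm}

Parts (2) and (3) extend to all mm-spaces the Block--Weinberger--Whyte criterion \cite[Theorem 7.6]{W} and its weighted form, the main theorem of \cite{OS2}; see also \cite{NS}. The scale $2r$ in (3) is optimal (Example \ref{ex:sharp}).

Vanishing has an isoperimetric meaning in every degree. Let $(\cE^*(X),\delta)$ be the complex of bounded continuous coarse cochains, and let $N_r$ be the seminorm of $L^1$ type at scale $r$ introduced in Definition \ref{defn:cochain}.

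\begin{thm}\label{thm:all}
Let $X$ be an mm-space and let $n\ge0$. Then $\cH_n(X)=0$ if and only if for every $r>0$ there are $R,C>0$ such that
\begin{equation}\label{eq:expansion}
\inf_{u\in\cE^{n-1}(X)}N_r(f-\delta u)\le CN_R(\delta f)
\quad\text{for all }f\in\cE^n(X).
\end{equation}
\end{thm}

For $n=0$ this is a Sobolev inequality, and in general it is a form of coboundary expansion (cf.\ \cite{KN}). For uniformly finite homology with integer coefficients, Bottinelli--Kaiser \cite{BK} obtained vanishing from an expansion condition, with a converse in degree one for transitive graphs. Related uses of duality in $\ell^\infty$ cohomology can be found in \cite{Mi}.

Finally, the class $[\mu_X]\in\cH_0(X)$ accounts for the whole difference between weakly measured and measured correspondences. Two correspondences are called \emph{equivalent} if the union of their supports is bi-bornologous.

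\begin{thm}\label{thm:rigid}
A weakly measured coarse correspondence $\sigma$ between mm-spaces $X$ and $Y$ is equivalent to a measured coarse correspondence $\tau$ if and only if $\sigma_*[\mu_X]=[\mu_Y]$. In that case, if $\mu_X$ and $\mu_Y$ have no atoms, we can take $\tau=(\id,F)_\bullet\mu_X$ for a measure-preserving Borel isomorphism $F:X\to Y$ that is a coarse equivalence.
\end{thm}

Thus $\simeq_\wmce$ and $\simeq_\mce$ coincide on weighted non-amenable spaces. The model is Whyte's theorem \cite{W} on bijective quasi-isometries of discrete spaces of bounded geometry; see \cite{GT} for related notions for measures. The dimension count in Theorem \ref{thm:tri}, Theorem \ref{thm:all} for $n\ge1$, and Theorem \ref{thm:rigid} go beyond \cite{OS1,OS2} even for doubling spaces.

\medskip\noindent
{\bf Idea of proof.}
Measures have served as chains since Thurston's measure homology. Miyauchi \cite{My} studied coarse $0$- and $1$-chains of bounded density when the measures of balls of each radius are uniformly bounded. The advantage of \eqref{eq:norm} is that applying a probability kernel to every vertex acts on each marginal separately. Hence the transport operator and the prism argument of \cite{OS1} can be carried out without ever comparing the masses of neighboring balls.

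For the vanishing theorems, we show that the chains of a given scale form the dual of a space of cochains. Tightness of finite measures takes the place of local finiteness here. The Hahn--Banach theorem then gives a boundary criterion in all degrees. In degree zero, filling $c$ with norm at most $C$ amounts to transporting $(C\mu_X-c)/2$ to $(C\mu_X+c)/2$ within distance $r$, and \eqref{eq:cut} is Strassen's condition \cite{St} for this problem. We use the level set argument given for $\R^d$ by Sodin--Tsirelson \cite[Appendix]{ST}. Theorem \ref{thm:rigid} is proved by a discrete version of Moser's interpolation between two measures \cite{Mo}.

\medskip\noindent
{\bf Organization of the paper.}
Section \ref{sec:prelim} fixes notation. In Section \ref{sec:hom}, we define the complex and compare it with that of \cite{OS1}. Section \ref{sec:inv} proves Theorem \ref{thm:inv} and the uniqueness of the complex. Section \ref{sec:dual} proves Theorem \ref{thm:all}, Section \ref{sec:amen} proves Theorems \ref{thm:bdy} and \ref{thm:tri}, and Section \ref{sec:rigid} proves Theorem \ref{thm:rigid}. Examples are given in Section \ref{sec:ex}.

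\section{Preliminaries}\label{sec:prelim}

In this section, we collect notation and standard facts.

Products carry the $\ell^1$ metric, and $I_A$ is the indicator function of $A$. We put $B_r(A):=\{x\mid d_X(x,A)\le r\}$, with $B_r(\emptyset)=\emptyset$, and
\[
X^{n+1}(r):=\{\,\bx=(x_0,\dots,x_n)\mid d_X(x_i,x_j)\le r\text{ for all }i,j\,\}.
\]
The set $\partial_r\Omega$ increases with $r$, and
\begin{equation}\label{eq:bdy-rules}
\partial_r(\Omega^c)=\partial_r\Omega,\qquad
\partial_r(\Omega\cap\Omega')\subset\partial_r\Omega\cup\partial_r\Omega'.
\end{equation}
A set of diameter at most $r$ that meets both $\Omega$ and $\Omega^c$ lies in $\partial_r\Omega$.

A set $S\subset X\times Y$ is \emph{bi-bornologous} if for each $r$ there is $R$ such that, for $(x,y),(x',y')\in S$, either of the distances $d_X(x,x')$, $d_Y(y,y')$ is at most $R$ as soon as the other is at most $r$. This property passes to subsets and to bounded neighborhoods. We write $S[x]:=\{y\mid(x,y)\in S\}$.

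As in \cite{OS1}, $\cM(X)$ is the space of differences of boundedly finite Borel measures, regarded as functions on bounded Borel sets. Its elements have Jordan decompositions $\nu=\nu^+-\nu^-$, and $|\nu|:=\nu^++\nu^-$. We write $\mu\asymp\nu$ if $C^{-1}\mu\le\nu\le C\mu$ for some $C$. A boundedly finite measure on a complete separable metric space is inner regular with respect to compact sets. Equalities and inequalities between such measures can be tested on nonnegative bounded continuous functions of bounded support.

Let $\Pi(\alpha,\beta)$ be the set of couplings of boundedly finite measures $\alpha$ on $X$ and $\beta$ on $Y$. Each $\sigma\in\Pi(\alpha,\beta)$ has disintegrations
\[
d\sigma(x,y)=d\sigma_x(y)\,d\alpha(x)=d\sigma_y(x)\,d\beta(y)
\]
into Borel families of probability measures, unique almost everywhere. Composing disintegrations gives the gluing lemma: for couplings $\gamma_k\in\Pi(\alpha_k,\alpha_{k+1})$, $0\le k<m$, there is a measure on the product of the $m+1$ spaces whose marginal on the factors $k$ and $k+1$ is $\gamma_k$ for each $k$.

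We shall use the Daniell--Stone theorem \cite[Theorem 4.5.2]{D}. Let $E$ be a vector lattice of real functions on a set, closed under $f\mapsto\min\{f,1\}$. Let $\Lambda$ be a positive linear functional on $E$ with $\Lambda(f_k)\to0$ whenever $f_k\downarrow0$ pointwise. Then $\Lambda$ is integration against a measure on the $\sigma$-algebra generated by $E$.

\section{Weighted Homology of General Spaces}\label{sec:hom}

In this section, we define $\cH_*(X)$ for an arbitrary mm-space $X$.

For $\nu\in\cM(X^{n+1})$, the number $\Delta_\nu\in[0,\infty]$ is the least $r$ such that $|\nu|$ is concentrated on $X^{n+1}(r)$.

\begin{defn}[Chains]
For $n\ge0$ and $r>0$, let
\[
\cC_n^r(X):=\{\,\nu\in\cM(X^{n+1})\mid\Delta_\nu\le r,\ \|\nu\|<\infty\,\},
\]
where $\|\cdot\|$ is the norm \eqref{eq:norm}. We put $\cC_n(X):=\bigcup_{r>0}\cC_n^r(X)$ and $\cC_{-1}(X):=0$.
\end{defn}

Thus $\cC_0(X)=L^\infty(\mu_X)\,\mu_X$ with the essential supremum norm. For a map $a:\{0,\dots,k\}\to\{0,\dots,n\}$, put $p_a(\bx):=(x_{a(0)},\dots,x_{a(k)})$.

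\begin{lem}\label{lem:faces}
The push-forward $(p_a)_\bullet$ maps $\cC_n^r(X)$ to $\cC_k^r(X)$.
\end{lem}

\begin{proof}
Every marginal of $(p_a)_\bullet|\nu|$ is a marginal of $|\nu|$, so it is at most $\|\nu\|\mu_X$. In particular, $(p_a)_\bullet|\nu|$ is boundedly finite. It is concentrated on $X^{k+1}(r)$ and dominates $|(p_a)_\bullet\nu|$.
\end{proof}

Let $p_{\hat i}$ be the map deleting the $i$-th coordinate. We put $\partial:=\sum_{i=0}^n(-1)^i(p_{\hat i})_\bullet$ on $\cC_n(X)$ for $n\ge1$, and $\partial:=0$ on $\cC_0(X)$. The simplicial identities give $\partial\partial=0$.

\begin{defn}[Weighted $L^\infty$ homology]
We define $\cH_n(X)$ to be the $n$-th homology of $(\cC_*(X),\partial)$. The seminorm of a class is the infimum of the norms of its representatives.
\end{defn}

\begin{rem}\label{rem:positive}
For $\psi\in\cC_1(X)$ we have $\partial\psi=(p_1)_\bullet\psi-(p_0)_\bullet\psi$. The sum of $\psi^+$ and the transpose of $\psi^-$ is a nonnegative chain with the same boundary, norm and $\Delta$ as $\psi$ (cf.\ \cite[Lemma 7.4]{OS1}).
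\end{rem}

We recall the construction of \cite{OS1}. A discrete mm-space $\Gamma$ is \emph{BGR} if, for each $r>0$,
\[
b_r:=\sup_x\#B_r(x)<\infty,\qquad
\lambda_r:=\sup_{d_\Gamma(x,y)\le r}\frac{\mu_\Gamma(y)}{\mu_\Gamma(x)}<\infty.
\]
The space $C^{(\infty)}_n(\Gamma)$ consists of the $\nu\in\cM(\Gamma^{n+1})$ with $\Delta_\nu<\infty$ and
\[
M(\nu):=\sup_{\bx}\frac{|\nu(\bx)|}{(\mu_\Gamma(x_0)\cdots\mu_\Gamma(x_n))^{1/(n+1)}}<\infty,
\]
and the boundary operator is the one above. Every large-scale doubling $X$ satisfies $X\simeq_\mce\Gamma$ for some BGR space $\Gamma$ \cite[Lemma 6.4]{OS1}. By definition, $H_n^{(\infty)}(X)$ is the homology of $C^{(\infty)}_*(\Gamma)$.

\begin{prop}\label{prop:compare}
If $\Gamma$ is BGR, then $\cC_n(\Gamma)=C_n^{(\infty)}(\Gamma)$ for all $n$.
\end{prop}

\begin{proof}
Let $\Delta_\nu\le r$. Since $|\nu(\bx)|\le\|\nu\|\mu_\Gamma(x_i)$ for each $i$, we have $M(\nu)\le\|\nu\|$. Conversely, fix $i$ and $x\in\Gamma$. At most $b_r^n$ points of $\supp\nu$ have $x_i=x$, and each has $|\nu|$-mass at most $M(\nu)\lambda_r\mu_\Gamma(x)$. Hence $\|\nu\|\le(n+1)b_r^n\lambda_rM(\nu)$.
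\end{proof}

\section{Transport Operator and Invariance}\label{sec:inv}

In this section, we prove Theorem \ref{thm:inv}. It is convenient to define the transport operator of \cite{OS1} for general kernels.

\begin{defn}[Coarse kernel]
A \emph{coarse kernel} $P$ from $X$ to $Y$ is a Borel family $\{P_x\}_{x\in X}$ of probability measures on $Y$ with the following properties.
\begin{enumerate}
\item[(K1)] $\int_XP_x\,d\mu_X(x)\le L\mu_Y$ for some constant $L$.
\item[(K2)] There are a conull Borel set $X_0\subset X$ and numbers $R(r)$, $r>0$, such that $P_x\otimes P_{x'}$ is concentrated on $Y^2(R(r))$ whenever $x,x'\in X_0$ and $d_X(x,x')\le r$.
\end{enumerate}
Two coarse kernels $P,Q$ from $X$ to $Y$ are \emph{close} if there is $D$ such that $P_x\otimes Q_x$ is concentrated on $Y^2(D)$ for almost every $x$. For $\nu\in\cC_n(X)$, we put
\[
P_\sharp\nu:=\int_{X^{n+1}}P_{x_0}\otimes\cdots\otimes P_{x_n}\,d\nu(\bx),
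\]
where $\nu^+$ and $\nu^-$ are integrated separately.
\end{defn}

\begin{lem}\label{lem:kernel}
Let $P$ be a coarse kernel from $X$ to $Y$.
\begin{enumerate}
\item $P_\sharp:\cC_*(X)\to\cC_*(Y)$ is a chain map, and $\|P_\sharp\nu\|\le L\|\nu\|$.
\item If $Q$ is a coarse kernel from $Y$ to $Z$, then $(QP)_x:=\int_YQ_y\,dP_x(y)$ defines a coarse kernel, and $(QP)_\sharp=Q_\sharp P_\sharp$.
\item If $Q$ is a coarse kernel from $X$ to $Y$ close to $P$, then $P_\sharp$ and $Q_\sharp$ are chain homotopic.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\nu\in\cC_n^r(X)$. The marginals of $|\nu|$ are absolutely continuous with respect to $\mu_X$. Hence, for $|\nu|$-almost every $\bx$, all coordinates lie in any prescribed conull subset of $X$. In particular, changing $P$ on a null set does not change $P_\sharp$.

We prove (1). By (K2), $P_\sharp|\nu|$ is concentrated on $Y^{n+1}(R(r))$. By (K1),
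\[
\sum_i(p_i)_\bullet P_\sharp|\nu|
=\int_XP_x\,d\Big(\sum_i(p_i)_\bullet|\nu|\Big)(x)\le L\|\nu\|\mu_Y.
\]
As $|P_\sharp\nu|\le P_\sharp|\nu|$, this gives $P_\sharp\nu\in\cC_n(Y)$ and the norm bound. On a product of probability measures, $(p_{\hat i})_\bullet$ deletes the $i$-th factor. Thus $P_\sharp$ commutes with $(p_{\hat i})_\bullet$, and so with $\partial$.

We prove (2). Condition (K1) for $QP$ is clear. Let $Y_0$ be the conull set in (K2) for $Q$. By (K1) for $P$, we have $P_x(Y_0)=1$ for almost every $x$. Fubini's theorem gives
\[
\bigotimes_{i=0}^n(QP)_{x_i}
=\int_{Y^{n+1}}\bigotimes_{i=0}^nQ_{y_i}\,d(P_{x_0}\otimes\cdots\otimes P_{x_n})(\mathbf y).
\]
The case $n=1$ yields (K2) for $QP$, and integration against $\nu$ yields $(QP)_\sharp=Q_\sharp P_\sharp$.

We prove (3). For $0\le i\le n$, put
\[
h_i\nu:=\int P_{x_0}\otimes\cdots\otimes P_{x_i}\otimes Q_{x_i}\otimes\cdots\otimes Q_{x_n}\,d\nu(\bx).
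\]
As in (1), every marginal of $h_i|\nu|$ is bounded by a multiple of $\mu_Y$. Let $x,x'$ lie in a suitable conull set, with $d_X(x,x')\le r$. The triangle inequality, applied under $P_x\otimes P_{x'}\otimes Q_{x'}$, shows that $P_x\otimes Q_{x'}$ is concentrated on $Y^2(R(r)+D)$. Together with (K2) for $P$ and $Q$, this gives $h_i\nu\in\cC_{n+1}(Y)$.

Let $h:=\sum_i(-1)^ih_i$ and expand $\partial h\nu$ by deleting factors. The terms in which $P_{x_i}$ or $Q_{x_i}$ is deleted from $h_i\nu$ telescope to $Q_\sharp\nu-P_\sharp\nu$. Deleting $P_{x_j}$ with $j<i$ contributes $(-1)^{i+j}h_{i-1}(p_{\hat j})_\bullet\nu$. Deleting $Q_{x_j}$ with $j>i$ contributes $(-1)^{i+j+1}h_i(p_{\hat j})_\bullet\nu$. These contributions add up to $-h\partial\nu$. Therefore $\partial h+h\partial=Q_\sharp-P_\sharp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inv}]
Let $\sigma\in\Pi(\nu_X,\nu_Y)$, where $\nu_X\asymp\mu_X$ and $\nu_Y\asymp\mu_Y$, and suppose that $S:=\supp\sigma$ is bi-bornologous. Put $P_x:=\sigma_x$ and $Q_y:=\sigma_y$. Since $\int\sigma_x\,d\nu_X=\nu_Y$, the family $P$ satisfies (K1). It satisfies (K2) with $X_0:=\{x\mid\sigma_x(S[x])=1\}$. In the same way, $Q$ is a coarse kernel, with a conull set $Y_0$ defined analogously. We write $\sigma_\sharp:=P_\sharp$ and let $\sigma_*$ be the induced map on homology.

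Choose $D$ such that $(x,y),(x',y)\in S$ implies $d_X(x,x')\le D$. For almost every $x$, the measure $P_x$ is concentrated on $S[x]\cap Y_0$, and so $(QP)_x$ is concentrated on $B_D(x)$. Thus $QP$ is close to the kernel $x\mapsto\delta_x$, whose transport operator is the identity. The same holds for $PQ$. By Lemma \ref{lem:kernel}, $P_\sharp$ and $Q_\sharp$ induce mutually inverse maps on homology. If $\sigma$ is measured, then (K1) holds with $L=1$ for both kernels, so $\sigma_*$ is isometric. This proves (1).

For (2), take a BGR space $\Gamma\simeq_\mce X$. By (1) and Proposition \ref{prop:compare}, we have $\cH_n(X)\cong\cH_n(\Gamma)=H_n^{(\infty)}(X)$.
\end{proof}

The complex $\cC_*$ has the four properties listed below, and we now show that no other complex does.

\begin{prop}\label{prop:unique}
Suppose that a linear subspace $\cD_n(X)$ of $\{\nu\in\cM(X^{n+1})\mid\Delta_\nu<\infty\}$ is given for every mm-space $X$ and every $n\ge0$, and that the following hold.
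\begin{enumerate}
\item $\cD_0(X)=L^\infty(\mu_X)\,\mu_X$.
\item If $\nu\in\cD_n(X)$ and $|\eta|\le|\nu|$, then $\eta\in\cD_n(X)$.
\item $(p_a)_\bullet\cD_n(X)\subset\cD_k(X)$ for all $a:\{0,\dots,k\}\to\{0,\dots,n\}$.
\item $\sigma_\sharp\cD_n(X)\subset\cD_n(Y)$ for every measured coarse correspondence $\sigma$ between $X$ and $Y$.
\end{enumerate}
Then $\cD_n(X)=\cC_n(X)$ for all $X$ and $n$.
\end{prop}

\begin{proof}
If $\nu\in\cD_n(X)$, then (1)--(3) show that every marginal of $|\nu|$ has bounded density. Thus $\cD_n(X)\subset\cC_n(X)$; in particular, (4) makes sense.

For the converse, it suffices to consider $\nu\in\cC_n(X)$ with $\nu\ge0$ and $\|\nu\|\le1$. Let $\diag$ denote the diagonal embedding of a space into its $(n+1)$-st power, and put
\[
\lambda:=\nu+\diag_\bullet\Big(\mu_X-\frac1{n+1}\sum_i(p_i)_\bullet\nu\Big).
\]
Then $\lambda\ge\nu$, $\Delta_\lambda<\infty$, and the average of the marginals of $\lambda$ is $\mu_X$. Regard $Y:=\supp\lambda\subset X^{n+1}$ as an mm-space with measure $\lambda$. The measure
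\[
\sigma:=\frac1{n+1}\sum_i(\id_Y,p_i)_\bullet\lambda
\]
belongs to $\Pi(\lambda,\mu_X)$. It is supported on the union of the graphs of the maps $p_i|_Y$, which is bi-bornologous because $\Delta_\lambda<\infty$. By (1) and (3), $\diag_\bullet\lambda\in\cD_n(Y)$. By (4), $\cD_n(X)$ contains
\[
\sigma_\sharp\diag_\bullet\lambda
=\int_Y\Big(\frac1{n+1}\sum_i\delta_{x_i}\Big)^{\otimes(n+1)}d\lambda(\bx)
\ge\frac{\lambda}{(n+1)^{n+1}}.
\]
Now (2) gives $\nu\in\cD_n(X)$.
\end{proof}

\section{Duality and Vanishing in All Degrees}\label{sec:dual}

In this section, we identify $\cC_n^r(X)$ with a dual space and prove Theorem \ref{thm:all}.

\begin{defn}[Cochains]\label{defn:cochain}
Let $\cE^n(X)$ be the space of bounded continuous functions $f$ on $X^{n+1}$ such that $\{f\ne0\}\cap X^{n+1}(r)$ is bounded for every $r$, and let $\cE^{-1}(X):=0$. We put
\[
\delta f:=\sum_{i=0}^{n+1}(-1)^if\circ p_{\hat i}\in\cE^{n+1}(X).
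\]
For $r>0$, let $N_r(f)$ be the infimum of $\int_Xg\,d\mu_X$ over all Borel functions $g:X\to[0,\infty)$ with
\begin{equation}\label{eq:g}
|f(\bx)|\le g(x_0)+\cdots+g(x_n)\quad\text{for all }\bx\in X^{n+1}(r).
\end{equation}
\end{defn}

The support condition is that of Roe's coarse cohomology \cite{R}, and \eqref{eq:g} is of the kind used in Kantorovich duality and in the definition of Haj\l asz gradients \cite{H}. The function $N_r$ is a finite seminorm, monotone in $|f|$. On $\cE^0(X)$ it is the $L^1$ norm.

Write $\langle f,\nu\rangle:=\int f\,d\nu$. Cochains separate chains, and $\langle\delta f,\psi\rangle=\langle f,\partial\psi\rangle$. If Borel functions $f$ and $g\ge0$ satisfy \eqref{eq:g}, then
\begin{equation}\label{eq:pair}
\int|f|\,d|\nu|\le\|\nu\|\int_Xg\,d\mu_X\quad\text{for all }\nu\in\cC_n^r(X).
\end{equation}

\begin{prop}\label{prop:dual}
The pairing identifies $\cC_n^r(X)$ isometrically with the continuous dual of $(\cE^n(X),N_r)$. In particular, $\cC_n^r(X)$ is a Banach space.
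\end{prop}

\begin{proof}
By \eqref{eq:pair}, $|\langle f,\nu\rangle|\le\|\nu\|N_r(f)$. It remains to represent a linear functional $\Lambda$ with $|\Lambda(f)|\le N_r(f)$ by a chain in $\cC^r_n(X)$ of norm at most one.

The space $\cE^n(X)$ is a vector lattice closed under $f\mapsto\min\{f,1\}$, and it generates the Borel $\sigma$-algebra. Since $N_r$ is monotone, $\Lambda$ is order bounded. Its positive and negative parts satisfy
\begin{equation}\label{eq:modulus}
(\Lambda^++\Lambda^-)(f)=\sup_{|f'|\le f}\Lambda(f')\le N_r(f)\quad\text{for }f\ge0.
\end{equation}

Let $f_k\downarrow0$ pointwise in $\cE^n(X)$. We claim that $N_r(f_k)\to0$. Take a ball $B$ with $\{f_1\ne0\}\cap X^{n+1}(r)\subset B^{n+1}$. Given $\varepsilon>0$, take a compact set $K\subset B$ with $\mu_X(B\setminus K)<\varepsilon$. By Dini's theorem, there are positive numbers $a_k\to0$ with $f_k\le a_k$ on $K^{n+1}$. The function $g:=a_kI_B+\|f_1\|_\infty I_{B\setminus K}$ satisfies \eqref{eq:g} for $f_k$. Hence $\limsup_kN_r(f_k)\le\varepsilon\|f_1\|_\infty$, which proves the claim.

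By the claim, \eqref{eq:modulus} and the Daniell--Stone theorem, $\Lambda^\pm$ are represented by Borel measures $\nu_\pm$. These are boundedly finite, since the indicator function of any bounded set is dominated by a cochain. If $U$ is a bounded open set disjoint from the closed set $X^{n+1}(r)$, then the cochain $\min\{1,d(\cdot,U^c)\}$ is positive on $U$ and has seminorm zero. Hence $\nu_\pm(U)=0$, and $\nu_\pm$ are concentrated on $X^{n+1}(r)$.

Finally, let $0\le u\in\cE^0(X)$. The function $f(\bx):=\sum_iu(x_i)$ belongs to $\cE^n(X)$, and $N_r(f)\le\int u\,d\mu_X$. By \eqref{eq:modulus}, it follows that $\sum_i(p_i)_\bullet(\nu_++\nu_-)\le\mu_X$. Thus $\nu_+-\nu_-$ is the required chain.
\end{proof}

We obtain a boundary criterion in every degree.

\begin{thm}\label{thm:fill}
Let $c\in\cC_n(X)$, $R>0$ and $C\ge0$. There is $\psi\in\cC_{n+1}^R(X)$ with $\partial\psi=c$ and $\|\psi\|\le C$ if and only if
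\[
|\langle f,c\rangle|\le CN_R(\delta f)\quad\text{for all }f\in\cE^n(X).
\]
\end{thm}

\begin{proof}
Necessity follows from \eqref{eq:pair}. Conversely, the inequality shows that $\delta f\mapsto\langle f,c\rangle$ is a well-defined linear functional on $\delta\cE^n(X)$, bounded by $CN_R$. Extend it to $\cE^{n+1}(X)$ by the Hahn--Banach theorem. By Proposition \ref{prop:dual}, the extension is given by some $\psi\in\cC_{n+1}^R(X)$ with $\|\psi\|\le C$. Then $\langle f,\partial\psi\rangle=\langle f,c\rangle$ for all $f$, so $\partial\psi=c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Let $Z^r$ be the space of cycles in $\cC_n^r(X)$. It is the annihilator of $\delta\cE^{n-1}(X)$, and hence a Banach space. By Proposition \ref{prop:dual} and the Hahn--Banach theorem,
\begin{equation}\label{eq:dist}
\inf_uN_r(f-\delta u)=\sup\{\,|\langle f,c\rangle|\mid c\in Z^r,\ \|c\|\le1\,\}.
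\end{equation}
If \eqref{eq:expansion} holds, then every $c\in Z^r$ is a boundary by \eqref{eq:dist} and Theorem \ref{thm:fill}. As $r$ is arbitrary, $\cH_n(X)=0$.

Conversely, assume $\cH_n(X)=0$ and fix $r$. For $k=1,2,\dots$, the sets
\[
F_k:=\{\,c\in Z^r\mid|\langle f,c\rangle|\le kN_k(\delta f)\text{ for all }f\in\cE^n(X)\,\}
\]
are closed, convex and symmetric. They cover $Z^r$ by Theorem \ref{thm:fill}. By Baire's theorem, some $F_k$ has an interior point, and so contains a closed ball of some radius $\varepsilon>0$ about $0$. By \eqref{eq:dist}, inequality \eqref{eq:expansion} holds with $R=k$ and $C=k/\varepsilon$.
\end{proof}

\section{Weighted Amenability and the Zeroth Homology}\label{sec:amen}

In this section, we prove Theorems \ref{thm:bdy} and \ref{thm:tri}. We write $\mu:=\mu_X$.

\subsection{The Boundary Criterion}

\begin{proof}[Proof of Theorem \ref{thm:bdy}]
Suppose that $c=\partial\psi$ with $\Delta_\psi\le r$. Then $|c|\le(p_0)_\bullet|\psi|+(p_1)_\bullet|\psi|$, so $\|c\|\le\|\psi\|$. Let $f$ be a bounded Borel function of bounded support, and let $g\ge0$ be a Borel function with
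\begin{equation}\label{eq:fg}
|f(x)-f(y)|\le g(x)+g(y)\quad\text{whenever }d_X(x,y)\le r.
\end{equation}
By \eqref{eq:pair}, $|\int f\,dc|\le\|\psi\|\int g\,d\mu$. The choice $f=I_\Omega$, $g=\frac12I_{\partial_r\Omega}$ proves (2). The pair $f=I_A+I_{B_r(A)}$, $g=I_{B_r(A)\setminus A}$ also satisfies \eqref{eq:fg}, because no point of $A$ is within distance $r$ of a point outside $B_r(A)$. This proves the necessity in (1).

We prove the sufficiency in (1). Since $\|c\|\le C$, the measures
\[
\alpha:=\tfrac12(C\mu+c),\qquad\beta:=\tfrac12(C\mu-c)
\]
are nonnegative, and \eqref{eq:cut} says precisely that
\begin{equation}\label{eq:Hall}
\alpha(A)\le\beta(B_r(A)),\qquad\beta(A)\le\alpha(B_r(A)).
\end{equation}
Let $f\in\cE^0(X)$, and let $g\ge0$ be an integrable function satisfying \eqref{eq:fg}. Put $u:=f-g$ and $v:=f+g$, so that $u(x)\le v(y)$ whenever $d_X(x,y)\le r$.

Fix $t>0$. The distance to a nonempty compact set is attained. Hence a compact set $A\subset\{u>t\}$ satisfies $B_r(A)\subset\{v>t\}$, and a compact set $A\subset\{v<-t\}$ satisfies $B_r(A)\subset\{u<-t\}$. By \eqref{eq:Hall} and inner regularity,
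\[
\alpha(\{u>t\})\le\beta(\{v>t\}),\qquad
\beta(\{v<-t\})\le\alpha(\{u<-t\}).
\]
Integrating over $t>0$, we obtain
\[
0\ge\int u\,d\alpha-\int v\,d\beta=\langle f,c\rangle-C\int g\,d\mu.
\]
The same applies to $-f$. Thus $|\langle f,c\rangle|\le CN_r(\delta f)$, and Theorem \ref{thm:fill} provides $\psi$.

We prove (3). Given $A$ and $s>r$, put $\Omega:=B_s(A)$ and $A':=B_{s+r}(A)$. Then $A\subset\Omega\subset A'$ and $\partial_r\Omega\subset A'\setminus A$. Therefore,
\[
|c(A)+c(A')|\le2|c(\Omega)|+|c|(A'\setminus A)\le(2C+\|c\|)\,\mu(A'\setminus A).
\]
As $s\downarrow r$, the bounded sets $A'$ decrease to $B_{2r}(A)$. Hence (1) applies with the scale $2r$ and the constant $2C+\|c\|$.
\end{proof}

Taking $c=\mu$ in Theorem \ref{thm:bdy}(1) and using Remark \ref{rem:positive}, we find the most economical Ponzi scheme at each scale.

\begin{cor}
Let $h_r:=\inf_A\mu(B_r(A)\setminus A)/\mu(A)$, where $A$ ranges over bounded Borel sets of positive measure. A chain $\psi\in\cC_1^r(X)$ with $\psi\ge0$ and $\partial\psi=\mu$ exists if and only if $h_r>0$. The least norm of such a chain is $1+2/h_r$.
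\end{cor}

\subsection{Computation of the Zeroth Homology}

Fix $o\in X$. Since $\partial_rB_t(o)\subset\{x\mid d_X(o,x)\ge t-r\}$, we have
\begin{equation}\label{eq:tail}
\lim_{t\to\infty}\mu(\partial_rB_t(o))=0\quad\text{if }\mu(X)<\infty.
\end{equation}
So every space of finite measure is weighted amenable. Consequently, $X$ is weighted non-amenable if and only if it has infinite measure and satisfies the large-scale Cheeger inequality.

The next lemma produces F\o lner sets far from $o$. It is related to the notion of proper amenability for locally finite spaces \cite{ALLW}.

\begin{lem}\label{lem:far}
Suppose that $X$ does not satisfy the large-scale Cheeger inequality. Then, for all $\rho,r,C>0$, there is a bounded Borel set $\Omega\subset B_\rho(o)^c$ with $\mu(\Omega)>C\mu(\partial_r\Omega)$.
\end{lem}

\begin{proof}
Put $B:=B_\rho(o)$, and assume on the contrary that
\begin{equation}\label{eq:outside}
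\mu(\Omega)\le C\mu(\partial_r\Omega)
\end{equation}
for all bounded Borel sets $\Omega\subset B^c$. We derive the large-scale Cheeger inequality.

Suppose first that $\mu(X)<\infty$. Applying \eqref{eq:outside} to $\Omega\cap B_t(o)$ and using \eqref{eq:bdy-rules} and \eqref{eq:tail}, we see that \eqref{eq:outside} also holds for unbounded Borel sets $\Omega\subset B^c$. Put $R:=\max\{r,2\rho\}$. For any Borel set $\Omega$, either one of $\Omega$, $\Omega^c$ lies in $B^c$, or $B\subset\partial_R\Omega$. Since $\mu(B)>0$, inequality \eqref{eq:Cheeger} holds at scale $R$ with the constant $\max\{C,\mu(X)/\mu(B)\}$.

Suppose next that $\mu(X)=\infty$, and let $\Omega$ be any bounded Borel set. Applying \eqref{eq:outside} to $\Omega\setminus B$ and using \eqref{eq:bdy-rules}, we get
\begin{equation}\label{eq:M}
\mu(\Omega)\le C\mu(\partial_r\Omega)+M,\qquad M:=\mu(B)+C\mu(\partial_rB).
\end{equation}
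Choose a ball $B'\supset B$ with $\mu(B')\ge2M$, and put $R:=\max\{r,\diam B'\}$. If $\Omega\cap B'=\emptyset$, then \eqref{eq:outside} applies. If $B'\subset\Omega$, then $M\le\mu(\Omega)/2$. In the remaining case $B'\subset\partial_R\Omega$, so $M\le\mu(\partial_R\Omega)$. In view of \eqref{eq:M}, we have $\mu(\Omega)\le(2C+1)\mu(\partial_R\Omega)$ in all three cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tri}]
By the discussion following \eqref{eq:tail}, the three geometric conditions are exhaustive and mutually exclusive.

If $X$ is weighted non-amenable, then every $c\in\cC_0(X)$ satisfies
\[
|c(\Omega)|\le\|c\|\mu(\Omega)\le C\|c\|\mu(\partial_r\Omega),
\]
and is a boundary by Theorem \ref{thm:bdy}(3). This proves (1).

In case (2), all chains are finite signed measures. The map $c\mapsto c(X)$ is onto $\R$ and vanishes on boundaries. If $c(X)=0$, then $c(\Omega)=-c(\Omega^c)$, and so
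\[
|c(\Omega)|\le\|c\|\min\{\mu(\Omega),\mu(\Omega^c)\}\le C\|c\|\mu(\partial_r\Omega).
\]
Again $c$ is a boundary. This proves (2).

In case (3), repeated use of Lemma \ref{lem:far} gives pairwise disjoint bounded Borel sets $\Omega_k$, $k\ge1$, with $\mu(\Omega_k)>k\mu(\partial_k\Omega_k)$. Define
\[
T:\cC_0(X)\to\ell^\infty,\qquad Tc:=\big(c(\Omega_k)/\mu(\Omega_k)\big)_{k\ge1}.
\]
This map is onto, since it sends $\sum_ka_k\,\mu|_{\Omega_k}$ to $(a_k)_k$. By Theorem \ref{thm:bdy}(2), it sends boundaries into the space $c_0$ of null sequences. Hence $\cH_0(X)$ surjects onto $\ell^\infty/c_0$. There are $2^{\aleph_0}$ infinite sets of positive integers with pairwise finite intersections, and their indicator functions are linearly independent modulo $c_0$. Thus $\dim\cH_0(X)\ge2^{\aleph_0}$. Equality holds because there are only $2^{\aleph_0}$ Borel functions on $X$.
\end{proof}

\section{Rigidity}\label{sec:rigid}

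In this section, we prove Theorem \ref{thm:rigid}. The main step is to turn a $1$-chain into a coupling of bounded displacement.

\begin{lem}\label{lem:Moser}
Let $Y$ be an mm-space, and let $\nu_0,\nu_1\asymp\mu_Y$. Then $[\nu_0]=[\nu_1]$ in $\cH_0(Y)$ if and only if there is $\gamma\in\Pi(\nu_0,\nu_1)$ with $\Delta_\gamma<\infty$.
\end{lem}

\begin{proof}
Such a coupling is a $1$-chain with boundary $\nu_1-\nu_0$. Conversely, let $\nu_1-\nu_0=\partial\psi$. By Remark \ref{rem:positive}, we may assume $\psi\ge0$. Put $\nu_t:=(1-t)\nu_0+t\nu_1$. Choose $\varepsilon>0$ with $\nu_0,\nu_1\ge\varepsilon\mu_Y$, and an integer $m>\|\psi\|/\varepsilon$. For $0\le k<m$, the measure
\[
\gamma_k:=\frac{\psi}{m}+(\id,\id)_\bullet\Big(\nu_{k/m}-\frac{(p_0)_\bullet\psi}{m}\Big)
\]
is nonnegative and satisfies $\Delta_{\gamma_k}\le\Delta_\psi$. Its marginals are $\nu_{k/m}$ and $\nu_{k/m}+\partial\psi/m=\nu_{(k+1)/m}$. Glue $\gamma_0,\dots,\gamma_{m-1}$ and project to the first and last factors. The result is a coupling $\gamma\in\Pi(\nu_0,\nu_1)$ with $\Delta_\gamma\le m\Delta_\psi$.
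\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Suppose that $\tau$ is measured and equivalent to $\sigma$. For almost every $x$, both $\sigma_x$ and $\tau_x$ are concentrated on $(\supp\sigma\cup\supp\tau)[x]$, and these sets have uniformly bounded diameter. So the two kernels are close. Lemma \ref{lem:kernel}(3) gives $\sigma_*[\mu_X]=\tau_*[\mu_X]=[\mu_Y]$.

Conversely, suppose that $\sigma_*[\mu_X]=[\mu_Y]$. The measure $\hat\sigma:=\int\delta_x\otimes\sigma_x\,d\mu_X(x)$ satisfies $\hat\sigma\asymp\sigma$. Its marginals are $\mu_X$ and $\sigma_\sharp\mu_X$, and hence $\sigma_\sharp\mu_X\asymp\mu_Y$. By Lemma \ref{lem:Moser}, there is $\gamma\in\Pi(\sigma_\sharp\mu_X,\mu_Y)$ with $\Delta_\gamma<\infty$. Gluing $\hat\sigma$ and $\gamma$ and forgetting the middle factor, we obtain $\tau\in\Pi(\mu_X,\mu_Y)$ supported in the closed $\Delta_\gamma$-neighborhood of $\supp\sigma$. This neighborhood is bi-bornologous. Thus $\tau$ is a measured coarse correspondence equivalent to $\sigma$.

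Assume now that the measures have no atoms. Take a maximal set $\{x_i\}\subset X$ with mutual distances greater than $2$. It is countable, and there is a Borel partition $\{U_i\}$ of $X$ with $B_1(x_i)\subset U_i\subset B_2(x_i)$. Take a partition $\{V_j\}$ of $Y$ in the same way. All pieces have positive finite measure. Put $m_{ij}:=\tau(U_i\times V_j)$, so that
\[
\sum_jm_{ij}=\mu_X(U_i),\qquad\sum_im_{ij}=\mu_Y(V_j).
\]
As there are no atoms, we can partition each $U_i$ into Borel sets $U_{ij}$ and each $V_j$ into Borel sets $V_{ij}$, indexed by the pairs with $m_{ij}>0$, so that $\mu_X(U_{ij})=\mu_Y(V_{ij})=m_{ij}$.

Any two standard Borel spaces with atomless probability measures admit a measure-preserving Borel isomorphism \cite[Theorem 17.41]{K}. The resulting maps $U_{ij}\to V_{ij}$ assemble to a measure-preserving Borel isomorphism $F:X\to Y$. If $m_{ij}>0$, then $U_i\times V_j$ meets $\supp\tau$. So the graph of $F$ lies in a bounded neighborhood of $\supp\tau$, and hence of $\supp\sigma$. Therefore $F$ is a coarse equivalence, and $(\id,F)_\bullet\mu_X$ is a measured coarse correspondence equivalent to $\sigma$.
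\end{proof}

\begin{cor}
An mm-space $X$ is weighted non-amenable if and only if every weakly measured coarse correspondence between $X$ and any mm-space $Y$ is equivalent to a measured one.
\end{cor}

\begin{proof}
If $X$ is weighted non-amenable, then $\cH_0(Y)\cong\cH_0(X)=0$, and Theorem \ref{thm:rigid} applies. For the converse, take $Y:=(X,2\mu_X)$ and $\sigma:=(\id,\id)_\bullet\mu_X$. Theorem \ref{thm:rigid} shows that $2\mu_X-\mu_X$ is a boundary in $\cC_*(Y)=\cC_*(X)$. By Theorem \ref{thm:bdy}(2), $X$ is weighted non-amenable.
\end{proof}

\section{Examples}\label{sec:ex}

In this section, we illustrate the three cases of Theorem \ref{thm:tri} and the sharpness of Theorem \ref{thm:bdy}.

\begin{ex}[Riemannian manifolds]
Theorem \ref{thm:tri} applies to every complete connected Riemannian manifold, so the Ricci curvature bound in \cite[Corollary 7.13]{OS1} can be dropped. An Hadamard manifold $M$ of dimension at least two with sectional curvature at most $-a^2<0$ is weighted non-amenable \cite[Corollary 9.6(1)]{OS1}. Hence $\cH_0(M)=0$, without the lower curvature bound of \cite[Corollary 9.6(2)]{OS1}.
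\end{ex}

\begin{ex}[Half-line]
For $p>0$, let $X_p^\pm$ be the set of nonnegative integers with the usual metric and the measure $\mu(k):=\exp(\pm k^p)$. If $p>1$, then $\mu(B_{2r}(k))/\mu(B_r(k))\to\infty$ as $k\to\infty$ for each $r\ge1$, so these spaces are not large-scale doubling.

Let $p\ge1$. For a $0$-chain $c$, the measure $\psi:=\sum_kc([0,k])\,\delta_{(k+1,k)}$ satisfies $\partial\psi=c$. On $X_p^+$ we have $|c([0,k])|\le2\|c\|\mu(k)$. On $X_p^-$ we have $|c([0,k])|\le2\|c\|\mu(k+1)$, provided that $c$ has total mass zero. In both cases $\|\psi\|<\infty$. Thus $\cH_0(X_p^+)=0$ and $\cH_0(X_p^-)\cong\R$.

Let $p<1$. Then $\mu(k+1)/\mu(k)\to1$, so long intervals far from $0$ violate \eqref{eq:Cheeger} for any given $r$ and $C$. Hence $\dim\cH_0(X_p^\pm)=2^{\aleph_0}$.
\end{ex}

\begin{ex}[Gaussian spaces]
Let $X$ be a nonzero separable Banach space with a centered Gaussian measure $\mu$ of full support, for instance the Wiener space. Let $r$ bound the norm on the Cameron--Martin unit ball, and let $\Phi$ be the standard normal distribution function. By the Gaussian isoperimetric inequality of Borell \cite{Bo} and Sudakov--Tsirelson, $\mu(\Omega)=\Phi(a)$ implies $\mu(B_r(\Omega))\ge\Phi(a+1)$. We have $\inf_{a\le0}\Phi(a+1)/\Phi(a)>1$ and $B_r(\Omega)\setminus\Omega\subset\partial_r\Omega$. Applying this to whichever of $\Omega$, $\Omega^c$ has smaller measure gives \eqref{eq:Cheeger}. Thus $\cH_0(X)\cong\R$, although $X$ need not even be locally compact.
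\end{ex}

\begin{ex}[Optimality of the scale]\label{ex:sharp}
Consider $\Z$ with $\mu(2k):=1$ and $\mu(2k+1):=4^{-|k|-1}$, the space of \cite[Remark 4.3]{OS2}, and let $c:=\delta_0$. For every nonempty finite set $\Omega$, the set $\partial_1\Omega$ contains an even integer. Hence $|c(\Omega)|\le\mu(\partial_1\Omega)$. On the other hand, let $0<s<2$ and $A_k:=[-2k,2k]\cap\Z$. Then
\[
c(A_k)+c(B_s(A_k))=2,\qquad\mu(B_s(A_k)\setminus A_k)\to0.
\]
By Theorem \ref{thm:bdy}(1), no $\psi\in\cC_1(\Z,\mu)$ with $\Delta_\psi<2$ has boundary $c$. So the scale $2r$ in Theorem \ref{thm:bdy}(3) cannot be lowered, whatever norm is allowed.
\end{ex}

\end{document}
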